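\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\WQ}{WQ}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{{\mathbb{F}}}
\newcommand{\C}{{\mathsf{C}}}
\newcommand{\Pl}{{\mathsf{P}}}

\title{Second trace forms and equivariant Witt groups in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\sc Abstract.}
Nebe and Parker proved that the Witt group of equivariant quadratic forms
for a finite group $G$ over a finite field $K$ of characteristic $2$ is
$C_2^{s+t}$, where $s$ counts the self-dual simple $KG$-modules and $t$ is
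the $2$-rank of $G/G'$. We give a short proof that uses only linear algebra,
Schur's lemma and the Jordan--H\"older theorem. The generator attached to a
non-trivial self-dual simple module $S$ is the second coefficient of the
characteristic polynomial on $\End_K(S)$.

\section{Introduction}

Equivariant Witt groups go back to \cite{Dress}. For bilinear forms they are
computed by reduction to simple modules (see \cite{QSS}). For quadratic forms
in characteristic $2$ this reduction fails: a self-dual simple module need not
carry a non-degenerate invariant quadratic form (see \cite{SinWillems}), and
may still contribute to the Witt group $\WQ(K,G)$. This note gives a simpler
proof of the following result of Nebe and Parker \cite{NP}.

\begin{theorem}\label{main}
For a finite group $G$ and a finite field $K$ of characteristic $2$ one has
$$\WQ(K,G)\cong C_2^{s+t}.$$
Here $s$ counts the self-dual simple $KG$-modules up to isomorphism, the
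trivial one included, and $t$ is the $2$-rank of $G/G'$.
\end{theorem}

We obtain generators of two kinds. There are $t+1$ planes, and for each of the
$s-1$ non-trivial self-dual simple modules $S$ there is the {\sf second trace
form} on $\End_K(S)$, where $G$ acts by conjugation.

As in \cite{NP} we use the homomorphism $\C$ that counts the non-trivial
self-dual composition factors modulo $2$. The main difficulty is its
surjectivity. The proof in \cite{NP}, the only earlier one known to us,
divides the simple modules into orthogonal and symplectic type. For the latter
it constructs a quadratic envelope from an embedding
$\Sp_{2m}(K)\to O^+_{2m+2}(K)$, which rests on Witt's extension theorem, a
matrix computation and the Dickson invariant. We replace all this by one
observation: apart from a single copy of the Frobenius twist of $S$, the
composition factors of $\End_K(S)\cong S\otimes S$ come in pairs. Twisting
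permutes the non-trivial self-dual simple modules, so $\C$ is onto. The kernel
of $\C$ is then read off from an addition formula for planes. Neither the
structure of anisotropic modules nor the classification of quadratic spaces
over $K$ is needed, and the argument applies unchanged to arbitrary groups
over perfect fields of characteristic $2$ (Theorem \ref{exact}).

Several ingredients are known, and we prove them again to keep the note
self-contained. Lemma \ref{even} is the usual criterion for bilinear forms
(see \cite{JinFan} for finite fields); our proof follows the one for binary
codes in \cite[Theorem 2.1]{GN}. The passage to a submodule of codimension $1$
in Proposition \ref{kernel} is the analogue of the passage to the doubly-even
subcode in \cite{GN}. The planes are those of \cite[Theorem 4.6]{NP}. The
second trace form is studied, without a group action, in \cite{BF} and
\cite{Maza}. Invariant quadratic forms on tensor products occur in
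\cite{SinWillems}, and the filtration of $S\otimes S$ used below is classical.
The contribution of this note is to combine the second trace form with this
filtration to produce generators of $\WQ(K,G)$.

\section{The equivariant Witt group}

The material of this section is standard (cf.\ \cite[Section 2]{NP}).
From now on $K$ is a perfect field of characteristic $2$, for instance a
finite one, and $G$ is a group. Modules are right $KG$-modules of finite
dimension over $K$, and $X^{\vee}$ is the dual of $X$.

An {\sf equivariant quadratic form} $V=(V,Q)$ is a module with a $G$-invariant
quadratic form whose polarization
$$B(v,w):=Q(v+w)+Q(v)+Q(w)$$
is non-degenerate. Note that $B(v,v)=0$ for all $v$, and that
$V/U^{\perp}\cong U^{\vee}$ for all submodules $U$. We call $U$
{\sf isotropic} if $Q$ vanishes on it. In this case $U\leq U^{\perp}$ and $Q$
induces an equivariant quadratic form on $U^{\perp}/U$. If some isotropic
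submodule satisfies $U=U^{\perp}$, then $V$ is {\sf metabolic}. Since $-Q=Q$,
{\sf Witt equivalence} of $V$ and $V'$ means that $V\perp V'$ is metabolic.

\begin{lemma}\label{reduce}
Let $U$ be an isotropic submodule of $(V,Q)$.
\begin{itemize}
\item[(a)] $V\perp (U^{\perp}/U)$ is metabolic.
\item[(b)] If $V$ is metabolic, then so is $U^{\perp}/U$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The submodule $\{(v,v+U)\mid v\in U^{\perp}\}$ is isotropic and has half
the total dimension.
\\
(b) If $L=L^{\perp}\leq V$ is isotropic, then so is
$L':=(L\cap U^{\perp})+U$, and $(L')^{\perp}=(L+U)\cap U^{\perp}=L'$.
So $L'/U$ is the required submodule.
\end{proof}

Witt equivalence is symmetric, and it is reflexive by (a) with $U=0$. For
transitivity apply (b) to $V\perp V'\perp V'\perp V''$, with $U$ the diagonal
of $V'\perp V'$. So the classes $[V]$ form an abelian group $\WQ(K,G)$ under
$\perp$, in which
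$$2[V]=0,\qquad [V]=[U^{\perp}/U] \mbox{ for isotropic } U,$$
and $[V]=0$ if and only if $V$ is metabolic. In particular $\WQ(K,G)$ is an
$\F_2$-vector space.

\section{Composition factors modulo 2}

Let ${\mathcal S}_0$ be the set of isomorphism classes of non-trivial
self-dual simple modules and let $\F_2^{({\mathcal S}_0)}$ be the $\F_2$-space
with basis ${\mathcal S}_0$. For any module $X$ put
$$\C(X):=\sum_{[S]\in{\mathcal S}_0} d(X,S)\,[S]\in\F_2^{({\mathcal S}_0)},$$
where $d(X,S)$ is the number of composition factors of $X$ isomorphic to $S$.
Then $\C$ is additive in short exact sequences and $\C(X^{\vee})=\C(X)$.
So for every submodule $E\leq E^{\perp}$ of an equivariant quadratic form $V$
\begin{equation}\label{parity}
\C(V)=\C(E)+\C(E^{\perp}/E)+\C(E^{\vee})=\C(E^{\perp}/E).
\end{equation}
In particular $\C$ vanishes on metabolic forms and defines a homomorphism
$$\C:\WQ(K,G)\to\F_2^{({\mathcal S}_0)}.$$

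\begin{lemma} (cf.\ \cite[Theorem 2.1]{GN}) \label{even}
An equivariant quadratic form $V$ with $\C(V)=0$ has a submodule $E$, not
necessarily isotropic, with $E=E^{\perp}$.
\end{lemma}

\begin{proof}
Choose a submodule $E$ maximal subject to $B(E,E)=0$. Then $B$ induces a
non-degenerate alternating form on $M:=E^{\perp}/E$, and by maximality it
vanishes on no non-zero submodule of $M$. Hence every submodule $X\leq M$
satisfies $X\cap X^{\perp}=0$ and $M=X\perp X^{\perp}$. So $M$ is semisimple.

Suppose that $M\neq 0$ and let $S\leq M$ be simple. As $B$ is non-degenerate
and alternating on $S$, this module is self-dual and non-trivial. By
\eqref{parity} it has even multiplicity in $M$, so there is an embedding of
modules $\varphi:S\to S^{\perp}\leq M$. Define $a\in\End_K(S)$ by
$$B(v\varphi,w\varphi)=B(va,w)\quad\mbox{for all } v,w\in S.$$
The left hand side is $G$-invariant and symmetric, so $a$ commutes with $G$
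and is self-adjoint. By Schur's lemma $K[a]$ is a field of finite degree over
$K$, hence perfect. So $a=b^2$ for some $b\in K[a]$. Being a polynomial in
$a$, the map $b$ also commutes with $G$ and is self-adjoint. Now
$$B(vb+v\varphi,\,wb+w\varphi)=B(vb^2,w)+B(va,w)=0,$$
so $B$ vanishes on the non-zero submodule $\{vb+v\varphi\mid v\in S\}$ of $M$.
This contradiction shows that $M=0$.
\end{proof}

\section{Equivariant quadratic planes}

In this section we determine the kernel of $\C$. We regard $\F_2$ as an
additive subgroup of $K$ and put $\wp(K):=\{x^2+x\mid x\in K\}$.

Consider the quadratic space with basis $(e,f)$ and
\begin{equation}\label{plane}
Q(e)=1,\qquad B(e,f)=1,\qquad Q(f)=a\in K.
\end{equation}
An isometry that fixes $e$ maps $f$ to some $f+xe$, because it preserves
$B(e,f)$. Since
\begin{equation}\label{shift}
Q(f+xe)=a+x+x^2,
\end{equation}
the values of $x$ that give isometries are exactly $0$ and $1$. So the
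isometric actions of $G$ that fix $e$ are precisely the following.

\begin{definition}
For $a\in K$ and $\tau\in\Hom(G,\F_2)$ let $P(a,\tau)$ be the plane
\eqref{plane} with the action $eg=e$, $fg=f+\tau(g)e$ for $g\in G$.
\end{definition}

\begin{proposition}\label{kernel}
Let $\Pl:K\times\Hom(G,\F_2)\to\WQ(K,G)$ map $(a,\tau)$ to $[P(a,\tau)]$.
\begin{itemize}
\item[(a)] $\Pl$ is a group homomorphism.
\item[(b)] The kernel of $\Pl$ is $\wp(K)\times\{0\}$.
\item[(c)] The image of $\Pl$ is $\ker(\C)$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) In $P(a,\tau)\perp P(a',\tau')$, with basis $(e,f,e',f')$, the line
$U:=\langle e+e'\rangle$ is an isotropic submodule and
$U^{\perp}=\langle e,e',f+f'\rangle$. The basis $(e+U,\,f+f'+U)$ identifies
$U^{\perp}/U$ with $P(a+a',\tau+\tau')$.

(b) A plane is metabolic if and only if $Q$ vanishes on a $G$-invariant line.
By \eqref{shift} the lines on which $Q$ vanishes are the $\langle f+xe\rangle$
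with $x^2+x=a$. Such a line is invariant if and only if $\tau=0$.

(c) Both composition factors of $P(a,\tau)$ are trivial, so its class lies in
$\ker(\C)$. Conversely let $\C(V)=0$ and take $E=E^{\perp}\leq V$ from Lemma
\ref{even}. Then $Q$ is additive on $E$, so $v\mapsto\sqrt{Q(v)}$ is a
$G$-invariant linear form on $E$. Its kernel $U$ is an isotropic submodule.
If $U=E$, then $[V]=0$. Otherwise $\dim U=\frac12\dim V-1$, so $U^{\perp}/U$
is a plane. It contains the trivial module $E/U$ and hence a $G$-fixed vector
$e$ with $Q(e)=1$. Choosing $f$ with $B(e,f)=1$ shows that $U^{\perp}/U$ is
some $P(a,\tau)$, and $[V]=[U^{\perp}/U]=\Pl(a,\tau)$.
\end{proof}

\section{The second trace form of a self-dual $KG$-module}

Let $[S]\in{\mathcal S}_0$. Fix a basis $(b_1,\ldots,b_n)$ of $S$ and write
$b_ig=\sum_j g_{ij}b_j$ for $g\in G$. The {\sf Frobenius twist} $S^F$ is the
module given by the matrix representation $g\mapsto(g_{ij}^2)$. As squaring is
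an automorphism of $K$, twisting is an invertible operation that preserves
simplicity, commutes with duality and fixes the trivial module. So
$[S]\mapsto[S^F]$ is a permutation of ${\mathcal S}_0$.

The group $G$ acts by conjugation on
$\End_K(S)\cong S^{\vee}\otimes S\cong S\otimes S$. It preserves the
coefficient of $X^{n-2}$ in the characteristic polynomial, which is the
quadratic form
$$Q(x):=\sum_{i<j}(x_{ii}x_{jj}+x_{ij}x_{ji}).$$
Its polarization is
$$B(x,y)=\tr(x)\tr(y)+\tr(xy)=\tr\big((x+\tr(x)\id_S)\,y\big),$$
so the radical of $B$ is $\{x\mid x=\tr(x)\id_S\}$. For even $n$ this is zero.
For odd $n$ it is the trivial module $K\id_S$, which has the invariant
complement $\ker(\tr)$. (By Fong's lemma $n$ is in fact even, but we do not
need this.)

\begin{definition}
The {\sf second trace form} of $S$ is the equivariant quadratic form
$R(S):=(\End_K(S),Q)$ for even $n$ and $R(S):=(\ker(\tr),Q)$ for odd $n$.
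\end{definition}

\begin{proposition}\label{onto}
$\C(R(S))=[S^F]$ for all $[S]\in{\mathcal S}_0$.
\end{proposition}

\begin{proof}
As $\C$ ignores trivial composition factors, $\C(R(S))=\C(S\otimes S)$.
Let $I$ be the image and $Z$ the kernel of the module endomorphism
$v\otimes w\mapsto v\otimes w+w\otimes v$ of $S\otimes S$. The tensors
$b_j\otimes b_k+b_k\otimes b_j$ with $j<k$ form a basis of $I$, and the
$b_i\otimes b_i$ complete it to a basis of $Z$. Since
$$(b_i\otimes b_i)g\equiv\sum_j g_{ij}^2\,(b_j\otimes b_j)\pmod{I},$$
we have $Z/I\cong S^F$. Together with $(S\otimes S)/Z\cong I$ this gives
\[\C(S\otimes S)=\C(I)+\C(S^F)+\C(I)=[S^F].\qedhere\]
\end{proof}

\section{The structure of $\WQ(K,G)$}

\begin{theorem}\label{exact}
For every group $G$ and every perfect field $K$ of characteristic $2$ there is
an exact sequence of $\F_2$-vector spaces
$$0\to K/\wp(K)\times\Hom(G,\F_2)\stackrel{\Pl}{\longrightarrow}\WQ(K,G)
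\stackrel{\C}{\longrightarrow}\F_2^{({\mathcal S}_0)}\to 0.$$
In particular
$\WQ(K,G)\cong\F_2^{({\mathcal S}_0)}\times\WQ(K)\times\Hom(G,C_2)$, where
$\WQ(K):=\WQ(K,\{1\})\cong K/\wp(K)$.
\end{theorem}

\begin{proof}
The first two terms are exact by Proposition \ref{kernel}. By Proposition
\ref{onto} the image of $\C$ contains all $[S^F]$, and these run through the
basis ${\mathcal S}_0$. A short exact sequence of vector spaces splits, and
the case $G=\{1\}$ identifies $\WQ(K)$ with $K/\wp(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ and $G$ be finite. The additive map $x\mapsto x^2+x$ on $K$ has kernel
$\F_2$, so $K/\wp(K)$ has order $2$. Moreover
$\Hom(G,\F_2)=\Hom(G/G',\F_2)$ has dimension $t$, and $|{\mathcal S}_0|=s-1$.
By Theorem \ref{exact} the $\F_2$-space $\WQ(K,G)$ has dimension
$1+t+(s-1)=s+t$.
\end{proof}

Explicitly, if $\alpha\in K\setminus\wp(K)$ and $(\tau_1,\ldots,\tau_t)$ is a
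basis of $\Hom(G,\F_2)$, then a basis of $\WQ(K,G)$ consists of
$$[P(\alpha,0)],\qquad [P(0,\tau_j)]\ \ (1\leq j\leq t),\qquad
[R(S)]\ \ ([S]\in{\mathcal S}_0).$$

\end{document}
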